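\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ee{\mathrm{e}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\bk{\mathbf{k}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title{A higher-order Weil bound in fixed characteristic}
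\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Fix a prime $p$ and let $q=p^n$ grow. We show that Weil's estimate for $\sum_x \ee(\Tr f(x))$ on a curve over $\F_q$ remains nontrivial after adding to the phase any polynomial of bounded degree in the digits of functions that are regular at one pole of $f$, of order prime to $p$. Consequently, rational functions with separated poles are independent against all tests of bounded degree, and forbidding arbitrary linear systems in their images imposes asymptotically independent constraints on a set.
}

\tableofcontents

\section{Introduction}

Let $p$ be a prime, $q=p^n$, and $\ee(t)=\exp(2\pi i t/p)$. Given a curve $X$ over $\F_q$ and a rational function $f$ on $X$ with a pole of order prime to $p$, Weil's theorem gives
\begin{equation}\label{f:Weil}
\sum_{x\in X(\F_q)} \ee(\Tr f(x)) \ll \sqrt q ,
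\end{equation}
where the constant depends on the degree of $f$ and the genus of $X$. Poles are omitted from all such sums. It follows that \emph{linear} tests cannot distinguish the values $x$, $1/x$, $1/(x+1)$, say, from independent random elements of $\F_q$.

The next class of tests is formed by polynomials in the digits. A function $Q:\F_q^r\to\F_p$ has \emph{$\F_p$-degree} at most $d$ if it is a polynomial of degree at most $d$ in the $rn$ coordinates of its argument over $\F_p$. Estimate \eqref{f:Weil} says nothing about these tests, because a typical cubic form on $\F_q$ contains exponents that remain of size about $q^{2/3}$ under every Frobenius shift.

If the nonlinear part of the phase depends on just one function, it can be removed by differencing. This is how Carlet \cite{Carlet08} bounds the correlation of $\Tr(1/x)$ with polynomials in the digits of $x$, and how Fouvry, Kowalski and Michel \cite{FKM} estimate Gowers norms of trace functions. Kaufman and Lovett \cite{KL} extend Weil's bound on the affine line to polynomials perturbed by a few monomials of bounded $\F_p$-degree. These arguments do not reach a phase such as
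\begin{equation}\label{f:example}
P_1(x)+P_2(1/x)+P_3(1/(x+1)),
\end{equation}
with nonlinear $P_i$. Differencing in one coordinate removes one term and multiplies the number of the others.

Such phases occur in two places. Their bias measures how well a rational S-box can be approximated by low-degree polynomials on both its input and its output, a notion considered in \cite{Carlet09}. They also govern extremal problems with several constraints. Bienvenu, Hennecart and Shkredov \cite{BHS} asked for the largest density of a sum-free set $A=A^{-1}$ in $\F_p$, and Semchankau \cite{Sem} showed that it is $1/9+o(1)$. Semchankau and Shkredov \cite{SS} proved that sets of small Wiener norm have independent preimages under power maps. Most recently, Soe and Souza \cite{SoeSouza} showed that forbidding one linear equation in each of several sets of powers of $A\subseteq\F_q$ gives asymptotically independent constraints. All of this rests on linear Fourier analysis. To forbid \emph{systems} of equations one has to estimate sums with phases like \eqref{f:example}.

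\subsection{Main problem}
Some condition on the functions is needed, since $\Tr x^2$ is a linear test of $x^2$ and a polynomial test of $x$.

\begin{definition}
A tuple $(f_1,\dots,f_k)$ of rational functions on $X$ is \emph{admissible} if all their poles have order prime to $p$, and each $f_i$ has a pole at which $f_1,\dots,f_{i-1}$ are regular. Poles are taken over $\overline{\F}_q$.
\end{definition}

\begin{problem}
Let $(f_1,\dots,f_k)$ be admissible and let $P_1,\dots,P_k:\F_q\to\F_p$ have bounded $\F_p$-degree. Are the values $P_1(f_1(x)),\dots,P_k(f_k(x))$ asymptotically independent as $n\to\infty$?
\end{problem}

This is the higher-order form of the independence used in \cite{Sem,SS,SoeSouza}. We have not seen it stated in this generality.

\subsection{Main results}
We answer the question affirmatively in every fixed characteristic. In the statements below $p,d,D$ are fixed. The genus of $X$, the number of functions and their degrees are at most $D$. The constant $c>0$ and the implied constants depend only on $p,d,D$.

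\begin{theorem}[Perturbed Weil Bound]\label{t:weil}
Let $f,g_1,\dots,g_r\in\F_q(X)$. Suppose that at some point of $X(\overline{\F}_q)$ the function $f$ has a pole of order prime to $p$ and all $g_i$ are regular. Then for every $Q:\F_q^r\to\F_p$ of $\F_p$-degree at most $d$,
\[
\sum_{x\in X(\F_q)} \ee\big(\Tr f(x)+Q(g_1(x),\dots,g_r(x))\big)\ll q\exp(-c\sqrt n).
\]
\end{theorem}

No assumption is made on the rank or the number of monomials of $Q$.

\begin{theorem}[Independence]\label{t:indep}
Let $(f_1,\dots,f_k)$ be admissible. Then for all $P_1,\dots,P_k:\F_q\to\F_p$ of $\F_p$-degree at most $d$,
\[
\frac1q\sum_{x\in X(\F_q)}\prod_{i=1}^k \ee\big(P_i(f_i(x))\big)
=\prod_{i=1}^k \E_{y\in\F_q}\,\ee(P_i(y))+O\big(\exp(-c\sqrt n)\big).
\]
\end{theorem}

For the input and the output of a single map this gives an exact criterion. Let $R\in\F_q(x)$ be nonconstant, with all poles of order prime to $p$. Then $x$ and $R(x)$ are independent against all tests of bounded degree \emph{if and only if $R$ is not a polynomial}. Indeed, a finite pole makes $(x,R)$ admissible, while for a polynomial $R$ the tests $-\Tr R(x)$ and $\Tr y$ cancel.

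A \emph{linear system} is a tuple $\cL=(L_1,\dots,L_t)$ of nonzero, pairwise non-proportional linear forms with coefficients in $\F_p$. A set $B\subseteq \F_q$ is \emph{$\cL$-free} if there is no vector $z$ over $\F_q$ with $L_1(z),\dots,L_t(z)\in B$. Let $\delta_\cL(q)$ be the largest density of such a set. The system $(x,y,x+y)$ gives sum-free sets. The system of the seven nonempty subsums of $x,y,z$ is already beyond linear Fourier analysis.

\begin{theorem}[Solution-free Sets]\label{t:free}
Fix linear systems $\cL_1,\dots,\cL_k$, and let $(f_1,\dots,f_k)$ be admissible. Let $\mathcal A$ be the family of sets $A\subseteq X(\F_q)$, containing no poles, such that $f_i(A)$ is $\cL_i$-free for all $i$. Then, as $n\to\infty$, both $\max_{A\in\mathcal A}|A|$ and $\log_2|\mathcal A|$ are equal to
\[
\big(\delta_{\cL_1}(q)\cdots\delta_{\cL_k}(q)+o(1)\big)\,q .
\]
\end{theorem}

Our saving is $\exp(-c\sqrt{\log q})$ rather than a power of $q$, and the method gives nothing for prime fields.

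The proof of Theorem~\ref{t:weil} is a dimension count in the algebra of functions on $X(\F_q)$. We filter this algebra so that $\Tr f$ dominates $Q$, and compute the rank of the leading part. Counting of this kind goes back to Smolensky \cite{Smol}, and Kopparty \cite{Kop} applied it to finite field arithmetic. The use of many blocks, and of the rank of the leading part, is found on the Boolean cube in \cite{CHLLTV,More}. On a curve there is no cube, and we replace it by products of Frobenius twists of Riemann--Roch spaces, as in Bombieri's form of Stepanov's method \cite{Bom}. The new ingredients are the filtration and a separation property of sparse products of twists. Theorem~\ref{t:indep} then follows by degree lowering, a technique of Peluse \cite{Peluse}.

\bigskip
\noindent\textbf{Organization of the paper}

\begin{itemize}
\item \textbf{Section~\ref{s:prelim}} collects facts on Riemann--Roch spaces, nilpotent operators and Gowers norms.
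\item \textbf{Section~\ref{s:sparse}} separates a truncated trace of $f$ from sparse products of twists of the $g_i$. Only here is the distinguished pole essential.
\item \textbf{Section~\ref{s:weil}} builds the filtration and proves Theorem~\ref{t:weil}.
\item \textbf{Sections~\ref{s:indep}} and \textbf{\ref{s:free}} deduce Theorems~\ref{t:indep} and~\ref{t:free}.
\end{itemize}

\section{Definitions and Preliminary Results}\label{s:prelim}

\subsection{Notation}
A quantity is \emph{bounded} if it is bounded in terms of $p,d,D$. We assume that $d\ge1$ and that $n$ is large. Curves are smooth, projective and geometrically irreducible. We write $\gamma$ for the genus of $X$, and put $K=\F_q(X)$ and $\overline K=\overline{\F}_q(X)$. As usual, $L(\Delta)$ is the Riemann--Roch space of a divisor $\Delta$. A vector space of functions is \emph{bounded} if it lies in $L(\Delta)$ for an effective $\Delta$ of bounded degree. The nonzero elements of such a space have bounded order at every point. For the theory of function fields we refer to \cite{Sti}.

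Put $h^{[j]}=h^{p^j}$ and $E^{[j]}=\{h^{[j]}:h\in E\}$. The constant fields are perfect, so twisting takes vector spaces to vector spaces of the same dimension. The field $K^{[j]}$ has index $p^j$ in $K$. For vector spaces, $EH$ denotes the \emph{span} of the products. The formula
\[
\dist(E,E')=\dim\big((E+E')/(E\cap E')\big)
\]
defines a metric which is not increased by linear maps, and
\begin{equation}\label{f:dist}
\dist(EH,E'H)\le \dist(E,E')\dim H .
\end{equation}

Suppose that some functions have orders at a point which are pairwise incongruent modulo $p^j$. Then they are linearly independent over $K^{[j]}$, and the order of a linear combination is the least order of its terms. The same holds in $\overline K$.

Finally, each coordinate function on $\F_q$ is an $\F_q$-linear combination of the maps $u\mapsto u^{[j]}$. So a function $Q(u_1,\dots,u_r)$ of $\F_p$-degree at most $d$ is an $\F_q$-linear combination of products of at most $d$ factors $u_i^{[j]}$ with $0\le j<n$.

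\subsection{Riemann--Roch spaces}
By the Hasse--Weil bound $|X(\F_q)|=q+O(\sqrt q)$. Fix $P\in X(\F_q)$ and put
\[
V(a)=L\big((p^a-1)P\big).
\]

\begin{lemma}\label{l:RR}
Let $p^a,p^{a'}\ge2\gamma$. Then $\dim V(a)=p^a-\gamma$, and $\dim V(a)H^{[a]}=\dim V(a)\dim H$ for every finite-dimensional $H\subset K$. Moreover:
\begin{itemize}[itemsep=0.3em]
\item[(a)] $V(a)V(a')^{[a]}$ is a subspace of $V(a+a')$ of codimension $O(p^a+p^{a'})$;
\item[(b)] if $\deg\Delta\ge2\gamma$, then $\dist\big(V(a)L(\Delta)^{[a]},L(p^a\Delta)\big)\ll p^a+\deg\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The first formula is the Riemann--Roch theorem. The space $V(a)$ has a basis with distinct pole orders at $P$ in $[0,p^a)$, and this basis is independent over $K^{[a]}$. This gives the second formula and (a). For (b), the space $V(a)L(\Delta-P)^{[a]}$ lies in both spaces in question and has dimension $(p^a-\gamma)(\deg\Delta-\gamma)$. Each of the two has dimension at most $p^a(\deg\Delta+1)$.
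\end{proof}

The next lemma is the Cartier operator argument familiar from Christol's theorem; see \cite{Bridy}. It holds over $\F_q$ and over $\overline\F_q$.

\begin{lemma}\label{l:coord}
Let $t$ be a function of bounded degree with $dt\ne0$, and let $\Delta$ be an effective divisor of bounded degree. There is a bounded space $E$ such that for all $s\ge0$,
\[
L(p^s\Delta)\subseteq\bigoplus_{0\le i<p^s}t^iE^{[s]} .
\]
\end{lemma}

\begin{proof}
The powers $t^i$, $0\le i<p^s$, form a basis of $K$ over $K^{[s]}$. If $h=\sum_i t^ih_i^{[s]}$, then
\[
h_i\,dt=\mathcal C^s\big(t^{p^s-1-i}h\,dt\big),
\]
where $\mathcal C$ is the Cartier operator. For $h\in L(p^s\Delta)$, the form in brackets has poles bounded by $p^s(\Delta+2(t)_\infty)$. The operator $\mathcal C$ turns a pole of order $a$ into one of order at most $\lceil a/p\rceil$, and creates no new poles. Hence we may take $E=L(\Delta+2(t)_\infty+(dt)_0)$.
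\end{proof}

\subsection{Nilpotent operators}

\begin{lemma}\label{l:nil}
Let $N_1,\dots,N_\kappa$ be operators on finite-dimensional spaces $M_1,\dots,M_\kappa$ over $\F_q$, with $N_b^2=0$ and $\rank N_b\ge\rho\dim M_b$. Then the operator $N=N_1+\dots+N_\kappa$ on $M=M_1\otimes\dots\otimes M_\kappa$ satisfies
\[
\dim\coker N\le\Big(\frac1p+(1-\rho^{p-1})^{\lfloor\kappa/(p-1)\rfloor}\Big)\dim M .
\]
\end{lemma}

\begin{proof}
All tensor products of the $M_b$ are modules over $\F_q[N]/(N^p)$. The tensor product of a free module with any module is free, as one sees by filtering the second factor by trivial modules.

On a product of $p-1$ factors, $N^{p-1}$ equals $(p-1)!$ times the product of the corresponding $N_b$, so its relative rank is at least $\rho^{p-1}$. This rank counts the Jordan blocks of size $p$. Hence such a product has a free summand of relative dimension at least $\rho^{p-1}$.

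Taking $\lfloor\kappa/(p-1)\rfloor$ disjoint groups of factors, we find that $M$ is the sum of a free module and a module of relative dimension at most $(1-\rho^{p-1})^{\lfloor\kappa/(p-1)\rfloor}$. On a free module the cokernel has relative dimension $1/p$.
\end{proof}

\subsection{Gowers norms}
For $F:\F_q\to\mathbb C$ put $\Delta_hF(y)=F(y+h)\overline{F(y)}$, and iterate this for vectors $h$. With the normalized Fourier transform and $s\ge2$,
\begin{equation}\label{f:Gowers}
\|F\|_{U^s}^{2^s}=\E_{h\in\F_q^{s-2}}\sum_{\xi}|\widehat{\Delta_hF}(\xi)|^4,
\qquad
\|F\|_{U^{s-1}}^{2^{s-1}}=\E_{h\in\F_q^{s-2}}|\widehat{\Delta_hF}(0)|^2 .
\end{equation}
If $P:\F_q\to\F_p$ has $\F_p$-degree at most $d$, then $|\E F\ee(P)|\le\|F\|_{U^{d+1}}$. For a linear system of $t$ forms and functions $|F_i|\le1$, the generalized von Neumann inequality (see \cite{GW}) gives
\begin{equation}\label{f:vN}
\Big|\E_z\prod_{i=1}^tF_i(L_i(z))\Big|\le\min_i\|F_i\|_{U^t}.
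\end{equation}

Two further results are needed in Section~\ref{s:free} only. The first follows from the inverse theorem of \cite{TZ} by the usual energy increment.

\begin{quoted}[Tao--Ziegler]
For all $p,t$ and $\eta>0$ there is $C$ with the following property. For every $B\subseteq\F_p^n$ there is a partition $\mathcal B$ of $\F_p^n$, into the joint level sets of at most $C$ non-classical polynomials of degree less than $t$, such that $\|1_B-\E(1_B|\mathcal B)\|_{U^t}\le\eta$.
\end{quoted}

Such a partition is refined by the level sets of $O_{p,t}(C)$ ordinary polynomials of $\F_p$-degree $O_{p,t}(1)$. Indeed, by \cite[Lemma 1.7]{TZ} each of the non-classical polynomials is a constant plus $p^{-t}\sum_\nu z_\nu$ modulo $1$, where each $z_\nu\ge 0$ is an integer-valued function of at most $t$ coordinates. By Lucas' theorem, the $j$th digit of $\sum z_\nu$ is $\binom{\sum z_\nu}{p^j}$ modulo $p$. By Vandermonde's identity this is a sum of functions of at most $tp^j$ coordinates each.

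The second result is the removal lemma of \cite{KSV,Shapira}.

\begin{quoted}[Kr\'al'--Serra--Vena, Shapira]
For every linear system $\cL=(L_1,\dots,L_t)$ and $\eps>0$ there is $\delta>0$ such that any $\Omega\subseteq\F_q$ with $\E_z\prod_i1_\Omega(L_i(z))\le\delta$ can be made $\cL$-free by deleting at most $\eps q$ elements.
\end{quoted}

\section{Sparse products of Frobenius twists}\label{s:sparse}

Let $f,g_1,\dots,g_r$ be as in Theorem~\ref{t:weil}, and let $\ord$ be the order at the distinguished point. Thus $\ord f=-e<0$ with $p\nmid e$, and $\ord g_i\ge0$. In particular $df\neq0$. Put $g_0=1$. Denote by $\cS_k(s)$ the span of the products
\[
g_{i_1}^{[j_1]}\cdots g_{i_k}^{[j_k]},\qquad 0\le i_1,\dots,i_k\le r,\quad 0\le j_1,\dots,j_k<s .
\]
The space $\cS_0(s)$ consists of the constants. Until the end of the proof of Proposition~\ref{p:sep}, spans are taken over $\overline\F_q$.

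\begin{lemma}\label{l:proj}
Let $E\subset\overline K$ be a bounded space, and let $s$ be a bounded integer such that $p^s$ exceeds the difference of any two orders of nonzero elements of $E$. There is a $\overline K^{[s]}$-linear map $T:\overline K\to\overline K$ vanishing on $E$ such that
\begin{itemize}[itemsep=0.3em]
\item $\ord Th\ge\ord h$, with equality unless $\ord h$ is congruent modulo $p^s$ to the order of an element of $E$;
\item $T$ takes bounded spaces to bounded spaces.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a basis of $E$ with distinct orders. These orders are incongruent modulo $p^s$. As $p\nmid e$, we can add suitable powers $f^i$, $0\le i<p^s$, so that every residue occurs exactly once among the orders. The result is a basis of $\overline K$ over $\overline K^{[s]}$. Let $T$ delete the coordinates belonging to $E$.

The first claim holds because the order of a combination is the least order of its terms. For the second, use Lemma~\ref{l:coord} with $t=f$ to write a function $h$ of bounded degree, and also our basis, in terms of the powers of $f$. All coefficients have bounded degree, so by Cramer's rule $Th$ has bounded degree.
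\end{proof}

\begin{proposition}\label{p:sep}
For every bounded space $E\subset\overline K$ there is a bounded $\ell\ge1$ such that the function $Z=\sum_{0\le j<\ell}f^{[j]}$ satisfies
\[
Zu\notin E\,\cS_d(\ell)\,\overline K^{[\ell]}\qquad\text{for all nonzero } u\in E\,\overline K^{[\ell]} .
\]
\end{proposition}

\begin{proof}
Let all orders in $E\setminus\{0\}$ lie in $[-B,B]$. Choose a bounded $J$ with $p^J>2B$, and put $\nu_0=ep^J+B$. Starting from $E_0=E$ and $s_0=J+1$, define for $i=0,\dots,d$
\[
T_i=\text{the map of Lemma~\ref{l:proj} for }(E_i,s_i),\qquad E_{i+1}=T_i\big(E_i\,\cS_d(s_i)\big).
\]
For $i\ge1$ we take $s_i$ bounded and so large that $p^{s_i}>\nu_0+\max(0,\omega)$ for each order $\omega$ occurring in $E_i$. The $g_i$ are regular and the $T_i$ do not lower orders, so all orders in $E_i$ are at least $-B$. Hence Lemma~\ref{l:proj} applies at each step, and all $E_i$ are bounded. Put $\ell=\max_i s_i$.

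Consider one of the products spanning $\cS_k(\ell)$, where $k\le d$. Its factors with $j\ge s_i$ lie in $\overline K^{[s_i]}$ and can be pulled out of $T_i$. If it has no other factors, then $T_i$ annihilates its product with $E_i$. Otherwise at most $k-1$ factors are pulled out, and the rest lie in $\cS_d(s_i)$. Therefore
\[
T_i\big(E_i\,\cS_k(\ell)\,\overline K^{[\ell]}\big)\subseteq E_{i+1}\,\cS_{k-1}(\ell)\,\overline K^{[\ell]},
\]
with the right side read as zero for $k=0$. So $T_d\cdots T_0$ vanishes on $E\,\cS_d(\ell)\,\overline K^{[\ell]}$.

It remains to show that this map does not annihilate $Zu$. Write $u$ in a basis of $E$ with distinct orders, and divide by the coefficient of the term of least order. We may thus assume that $|\ord u|\le B$. Put $Z'=\sum_{j\le J}f^{[j]}$. Since $Z-Z'\in\overline K^{[s_0]}$, we have $T_0(Zu)=T_0(Z'u)$. The order of $Z'u$ is $-\nu$, where
\[
\nu=ep^J-\ord u,\qquad B<\nu\le\nu_0 .
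\]
As $p\nmid e$ and $p^J>2B$, the number $-\nu$ is not congruent modulo $p^{J+1}$ to any element of $[-B,B]$. Hence $\ord T_0(Zu)=-\nu$. For $i\ge1$, every order $\omega$ in $E_i$ satisfies $0<\omega+\nu<p^{s_i}$, so $T_i$ also preserves the order $-\nu$. Thus $T_d\cdots T_0(Zu)\ne0$.
\end{proof}

From now on all spaces are over $\F_q$. Fix a divisor $D_0\ge P$ of bounded degree with $f,g_1,\dots,g_r\in L(D_0)$.

\begin{corollary}\label{c:sep}
There is a bounded $\ell\ge 1$ with the following property. For any $s\ge0$, put $\Lambda=L((d+1)p^sD_0)$ and $Z=\sum_{j<\ell}f^{[j]}$. Then
\[
Z^{[s]}u\notin\Lambda\,\cS_d(\ell)^{[s]}K^{[s+\ell]}\qquad\text{for all nonzero }u\in\Lambda K^{[s+\ell]} .
\]
\end{corollary}

\begin{proof}
Take $E$ from Lemma~\ref{l:coord} with $t=f$ and $\Delta=(d+1)D_0$, and take $\ell$ from Proposition~\ref{p:sep}. Neither depends on $s$. We have $u=\sum_{i<p^s}f^iu_i^{[s]}$ with $u_i\in EK^{[\ell]}$. If the assertion fails, then comparing coordinates in the basis $(f^i)$ gives $Zu_i\in E\,\cS_d(\ell)K^{[\ell]}$ for all $i$. This forces all $u_i$ to vanish.
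\end{proof}

\section{Proof of the Perturbed Weil Bound}\label{s:weil}

Let $\ell$ and $Z$ be as in Corollary~\ref{c:sep}, and put $W=d+1$ and $\cS_k=\cS_k(\ell)$. Let $U$ be the set of rational points outside the support of $D_0$, and let $\cF$ be the algebra of functions $U\to\F_q$. In $\cF$ we have $h^{[n]}=h$, so twists are indexed by the circle $\mathbb Z/n\mathbb Z$. Our phase is
\[
\phi=\sum_{0\le j<n}f^{[j]}+Q(g_1,\dots,g_r)\in\cF .
\]
Fix $\lambda\in\F_p$. The number of points of $U$ where $\phi=\lambda$ is $\dim\cF/(\phi-\lambda)\cF$. We will show that
\begin{equation}\label{f:goal}
\dim\cF/(\phi-\lambda)\cF\le q/p+O\big(q\exp(-c\sqrt n)\big).
\end{equation}
As these $p$ numbers add up to $|U|=q+O(\sqrt q)$, the matching lower bounds follow, and so does the theorem.

\subsection{Two descriptions of the filtration}
Put $m=\lfloor\sqrt n\rfloor$ and $\kappa=\lfloor\eps m\rfloor$, where the constant $\eps\in(0,1/2]$ is chosen at the end. Take integers
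\[
0=u_1<c_1<u_2<\dots<c_\kappa<u_{\kappa+1}=n,\qquad c_b-u_b=m,\qquad m_b:=u_{b+1}-c_b\ge m .
\]
The index $b$ is read modulo $\kappa$. The circle is divided in two ways: into \emph{segments} $[u_b,u_{b+1})$, and into \emph{blocks} $[c_{b-1},c_b)$ of length $m_{b-1}+m$. The last $\ell$ positions of a block form its \emph{window}. Blocks will be used for multiplying, and segments for counting dimensions.

For $a\ge\ell$ and $0\le k\le2W$ define
\[
B_k(a)=\begin{cases}
L\big((k+1)p^{a-\ell}D_0\big)\,\cS_k^{[a-\ell]}, & k<W,\\[2pt]
L\big(2(k+1)p^aD_0\big), & k\ge W.
\end{cases}
\]
These spaces increase with $k$, and $B_k(a)\subseteq L(2(k+1)p^aD_0)$ for every $k$. For $k<2W$ we have
\begin{equation}\label{f:mult}
hB_k(a)\subseteq B_{k+1}(a)\qquad\text{if } h=g_i^{[j]},\ 0\le j<a,\quad\text{or}\quad h=f^{[j]},\ 0\le j<a-\ell .
\end{equation}
Indeed, if $k+1<W$, then $h$ is absorbed by the first factor when $j<a-\ell$, and by the second factor otherwise. If $k+1\ge W$, use $h\in L(p^aD_0)$.

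For $\bk\in\{0,\dots,2W\}^\kappa$, let $\Phi_\bk\subseteq\cF$ be the restriction to $U$ of the product over blocks
\[
\prod_{b=1}^\kappa B_{k_b}(m_{b-1}+m)^{[c_{b-1}]} .
\]
To the segments we attach the spaces
\[
V_b=V(m+m_b)^{[u_b]},\qquad R_{b,k}=B_k(m)^{[u_b]}\,V(m_b)^{[c_b]},\qquad
F_{b,k}=\begin{cases}V_b\cap R_{b,k},&k<W,\\ V_b,&k\ge W.\end{cases}
\]
Put $\cT=\bigotimes_bV_b$ and $\cT_\bk=\bigotimes_bF_{b,k_b}$, so that $\dim\cT\le q$. Let $\iota:\cT\to\cF$ be the multiplication map.

Call a number \emph{negligible} if it is at most $C^\kappa p^{-m}q$ for a bounded $C$ independent of $\eps$. A sum of $O(1)^\kappa$ such numbers is again negligible.

\begin{lemma}\label{l:compare}
The codimension of $\iota\cT$ in $\cF$ is negligible, and so is $\dist(\Phi_\bk,\iota\cT_\bk)$ for every $\bk$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:RR}, the product of the $V_b$ is a subspace of $V(n)$ of dimension
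\[
\prod_b(p^{m+m_b}-\gamma)\ge q\,(1-\kappa\gamma p^{-2m}).
\]
The kernel of the restriction $V(n)\to\cF$ is $L((q-1)P-\sum_{x\in U}x)$, which has dimension $O(\sqrt q)$. This proves the first claim.

Next we check that
\begin{equation}\label{f:seg}
\dist(F_{b,k},R_{b,k})\ll p^{m_b}.
\end{equation}
After removing the twist $[u_b]$, both $V_b$ and $R_{b,k}$ lie in $L((p^{m+m_b}-1)P+2(k+1)p^mD_0)$, where $V_b$ has codimension $O(p^m)$. So $V_b\cap R_{b,k}$ has codimension $O(p^m)$ in $R_{b,k}$, which settles the case $k<W$. If $k\ge W$, then $V(m)\subseteq B_k(m)$. By Lemma~\ref{l:RR}(a), the intersection then also has codimension $O(p^{m_b})$ in $V_b$.

For every $k$ we can write $B_k(m)=L(\Delta)\Sigma$, with $\deg\Delta\asymp p^m$ and $\dim\Sigma$ bounded, in such a way that $B_k(a+m)=L(p^a\Delta)\Sigma^{[a]}$. Lemma~\ref{l:RR}(b) and \eqref{f:dist} give
\begin{equation}\label{f:block}
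\dist\Big(B_k(m_{b-1}+m),\ V(m_{b-1})\,B_k(m)^{[m_{b-1}]}\Big)\ll p^{m_{b-1}} .
\end{equation}

The spaces in \eqref{f:seg} and \eqref{f:block} have dimension $O(p^a)$, where $a$ is the length of the segment or block, and the distances are $O(p^{a-m})$. The lengths add up to $n$. So by \eqref{f:dist} we may replace the factors of a product one at a time, at negligible total cost. By \eqref{f:block}, the space $\Phi_\bk$ is within negligible distance of the restriction of
\[
\prod_bV(m_{b-1})^{[c_{b-1}]}B_{k_b}(m)^{[u_b]},
\]
which coincides on $U$ with $\prod_bR_{b,k_b}$. By \eqref{f:seg}, the latter is within negligible distance of $\iota\cT_\bk$.
\end{proof}

\subsection{The leading part}
Let $z_b=Z^{[c_b-\ell]}$ be the part of $\Tr f$ lying in the $b$th window. Since $Z^{[m-\ell]}\in L(p^mD_0)$, the subspace
\[
V_b'=\{h\in V_b:z_bh\in V_b\}
\]
has codimension $O(p^m)$ in $V_b$. Extend multiplication by $z_b$ from $V_b'$ to a linear map $\tilde z_b:V_b\to V_b$.

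The filtration $F_{b,0}\subseteq\dots\subseteq F_{b,W}=V_b$ has length $W$. Let $N_b$ be the operator of degree $W$ which $\tilde z_b$ induces on the graded space $\gr V_b$. It maps $F_{b,0}$ to $V_b/F_{b,d}$ and vanishes on the other graded pieces. In particular $N_b^2=0$.

\begin{lemma}\label{l:rank}
We have $\rank N_b\ge\frac12p^{-\ell}\dim V_b$.
\end{lemma}

\begin{proof}
The space $H=V(m-\ell)^{[u_b]}V(m_b)^{[c_b]}$ lies in $F_{b,0}$ and has dimension $(p^{m-\ell}-\gamma)(p^{m_b}-\gamma)$. Hence $\dim(H\cap V_b')\ge\frac12p^{m+m_b-\ell}$ for large $n$. Let $h\in H\cap V'_b$ be nonzero. Remove the twist $[u_b]$ and apply Corollary~\ref{c:sep} with $s=m-\ell$. We obtain $\tilde z_bh=z_bh\notin R_{b,d}$, so $N_b$ is injective on $H\cap V_b'$.
\end{proof}

Let $\cT_{\le w}$ be the sum of the $\cT_\bk$ with $\bk\in\{0,\dots,W\}^\kappa$ and $\sum k_b\le w$. The associated graded space of $\cT$ is $\bigotimes_b\gr V_b$. The operator $\tilde z=\sum_b\tilde z_b$ takes $\cT_{\le w}$ to $\cT_{\le w+W}$, and induces $N=\sum_bN_b$ on the graded space. By Lemmas~\ref{l:nil} and~\ref{l:rank},
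\begin{equation}\label{f:coker}
\dim\coker N\le q/p+O\big(q\exp(-c'\kappa)\big),
\end{equation}
where $c'>0$ depends only on $p,d,D$.

\subsection{The dimension count}
Write $\phi-\lambda=\sum_bz_b+\phi'$. The function $\phi'$ is a linear combination of products of at most $d$ factors. Each factor is either some $g_i^{[j]}$, or some $f^{[j]}$ with $j$ outside all windows. Apply \eqref{f:mult} to each factor in the block containing $j$. For $\bk\in\{0,\dots,W\}^\kappa$ this gives
\begin{equation}\label{f:lower}
\phi'\,\Phi_\bk\subseteq\sum_{\bk'}\Phi_{\bk'},
\end{equation}
where $\bk'\in\{0,\dots,2W\}^\kappa$ runs over the vectors with $\sum k_b'\le\sum k_b+d$.

For each $\bk$, let $\cE_\bk$ be a complement of $\Phi_\bk\cap\iota\cT_\bk$ in $\Phi_\bk+\iota\cT_\bk$. Let $\cE\subseteq\cF$ be the sum of the following spaces:
\begin{itemize}[itemsep=0.3em]
\item a complement of $\iota\cT$ in $\cF$;
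\item all the spaces $\cE_\bk$ and $\phi'\cE_\bk$;
\item the images of the maps $z_b\iota-\iota\tilde z_b$, $1\le b\le\kappa$.
\end{itemize}
The $b$th of these maps vanishes when the $b$th tensor factor lies in $V_b'$, so its rank is $O(p^{-m_b}q)$. Together with Lemma~\ref{l:compare}, this shows that $\dim\cE$ is negligible.

Recall that $F_{b,k}=F_{b,W}$ for $k\ge W$, and that $d=W-1$. It follows from \eqref{f:lower} that for $h\in\cT_{\le w}$,
\[
(\phi-\lambda)\,\iota h\equiv\iota\tilde zh\pmod{\iota\cT_{\le w+W-1}+\cE}.
\]
The space $\cF/((\phi-\lambda)\cF+\cE)$ is a quotient of $\cT$. Filter it by the images of the $\cT_{\le w}$. By the last congruence, its associated graded space is a quotient of $\coker N$. Therefore
\[
\dim\cF/(\phi-\lambda)\cF\le\dim\coker N+C^\kappa p^{-m}q .
\]
Choose $\eps$ so that $C^{\eps}\le\sqrt p$. The last term is then at most $p^{-m/2}q$, and \eqref{f:coker} gives \eqref{f:goal}. This proves Theorem~\ref{t:weil}.\qed

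\section{Proof of the Independence Theorem}\label{s:indep}

Theorem~\ref{t:weil} allows only a linear test on the distinguished function. We now pass to tests of any bounded degree, by applying it on fibre products.

\begin{proposition}\label{p:uniform}
In the setting of Theorem~\ref{t:weil}, assume that all poles of $f$ have order prime to $p$. Put
\[
F(y)=\sum_{x\in X(\F_q):\ f(x)=y}\ee\big(Q(g_1(x),\dots,g_r(x))\big),\qquad\mu=\E_yF(y).
\]
Then $\|F-\mu\|_{U^s}\ll\exp(-c\sqrt n)$ for every bounded $s$.
\end{proposition}

\begin{proof}
The map $f$ is separable. Let $\mathrm{Br}\subset\overline\F_q$ be its set of finite branch values, which has bounded size. Take boundedly many $\tau_1,\dots,\tau_v\in\F_q$, $v\ge1$, such that the sets $\mathrm{Br}-\tau_i$ are pairwise disjoint. Consider the fibre product over the $y$-line
\[
f(x_1)-\tau_1=\dots=f(x_v)-\tau_v=y .
\]
We claim that it is geometrically irreducible. Let $M_i$ be the Galois closure of the $i$th cover over $\overline\F_q(y)$. It is tame above $y=\infty$, and unramified outside $\infty$ and $\mathrm{Br}-\tau_i$. Thus $M_i\cap M_1\cdots M_{i-1}$ is unramified over the affine line and tame at infinity, and so it is trivial by the Hurwitz formula. The $M_i$ are therefore linearly disjoint, which proves the claim.

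Let $Y$ be the normalization of the fibre product. Its genus is bounded by Castelnuovo's inequality, and the functions $y$ and $g_j(x_i)$ have bounded degree on it. Choose a geometric point of $Y$ at which every $x_i$ is the distinguished pole of $f$. All $g_j(x_i)$ are regular there, and by tameness $y$ has a pole of order prime to $p$. Away from the poles and branch values, $Y$ and the fibre product have the same rational points. Theorem~\ref{t:weil} on $Y$ now gives, for every $\xi\in\F_q\setminus\{0\}$,
\begin{equation}\label{f:corr}
\E_y\,\ee(\Tr\xi y)\prod_{i=1}^vF_i(y+\tau_i)\ll\eta:=\exp(-c\sqrt n),
\end{equation}
where each $F_i$ is $F$ or $\overline F$.

Put $F_0=F-\mu$. This is a bounded function. Let $s\ge2$. For all but a proportion $O(1/q)$ of the vectors $h\in\F_q^{s-2}$, the shifts $\omega\cdot h$ with $\omega\in\{0,1\}^{s-2}$ satisfy the disjointness condition. For such $h$, expand $\Delta_hF_0$ into a constant and boundedly many products as in \eqref{f:corr}. We get $\widehat{\Delta_hF_0}(\xi)\ll\eta$ for all $\xi\ne0$. By Parseval's identity and \eqref{f:Gowers},
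\[
\|F_0\|_{U^s}^{2^s}\ll\E_h|\widehat{\Delta_hF_0}(0)|^2+\eta^2+1/q=\|F_0\|_{U^{s-1}}^{2^{s-1}}+\eta^2+1/q .
\]
Since $\|F_0\|_{U^1}=0$, induction on $s$ completes the proof.
\end{proof}

To prove Theorem~\ref{t:indep}, apply the proposition with $f=f_k$, $g_i=f_i$ for $i<k$, and $Q=P_1+\dots+P_{k-1}$. The left side in the theorem equals
\[
\E_yF(y)\,\ee(P_k(y))=\mu\,\E_y\,\ee(P_k(y))+O\big(\|F-\mu\|_{U^{d+1}}\big).
\]
Up to $O(1/q)$, the number $\mu$ is the corresponding average for $(f_1,\dots,f_{k-1})$. The result follows by induction on $k$, the case $k=0$ being the Hasse--Weil bound.\qed

\section{Proof of the Theorem on Solution-free Sets}\label{s:free}

We follow the scheme of \cite{Sem,SS,SoeSouza}: cover each solution-free set by a structured set, apply a removal lemma, and intersect. Polynomial level sets take the place of sets of small Wiener norm.

Call $\Omega\subseteq\F_q$ \emph{$C$-structured} if it is a union of joint level sets of at most $C$ polynomials of $\F_p$-degree at most $C$. The function $1_\Omega$ is then a linear combination of at most $p^C$ phases $\ee(P)$ of $\F_p$-degree at most $C$, with coefficients of modulus at most $1$. So for fixed $C$ and $C$-structured sets $\Omega_i$, Theorem~\ref{t:indep} gives
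\begin{equation}\label{f:inter}
\Big|X(\F_q)\cap\bigcap_{i=1}^kf_i^{-1}(\Omega_i)\Big|=q\prod_{i=1}^k\frac{|\Omega_i|}q+o(q).
\end{equation}

\begin{lemma}\label{l:cover}
For every linear system $\cL$ and $\eps>0$ there is $C$ with the following property. Every $\cL$-free $B\subseteq\F_q$ admits a $C$-structured $\Omega$ such that $|B\setminus\Omega|\le\eps q$, and $\Omega$ becomes $\cL$-free after deleting at most $\eps q$ elements.
\end{lemma}

\begin{proof}
Let $\cL$ have $t$ forms, and take $\delta$ from the removal lemma. Apply the Tao--Ziegler theorem with $\eta=\delta\eps^t/t$. Put $\beta=\E(1_B|\mathcal B)$ and $\Omega=\{\beta\ge\eps\}$. By the remark after that theorem, $\Omega$ is $C$-structured. Also $|B\setminus\Omega|=\sum_{y\notin\Omega}\beta(y)\le\eps q$. Since $B$ is $\cL$-free, \eqref{f:vN} and telescoping give
\[
\eps^t\,\E_z\prod_i1_\Omega(L_i(z))\le\E_z\prod_i\beta(L_i(z))\le t\eta=\delta\eps^t ,
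\]
and the removal lemma applies.
\end{proof}

Fix a small $\eps>0$ and put $\Pi=\prod_i\delta_{\cL_i}(q)$. Let $A\in\mathcal A$, and let $\Omega_i$ be given by Lemma~\ref{l:cover} for $f_i(A)$. Then $|\Omega_i|\le(\delta_{\cL_i}(q)+\eps)q$. The fibres of $f_i$ have size at most $D$, so all but $O(\eps q)$ points of $A$ lie in $\bigcap_if_i^{-1}(\Omega_i)$. By \eqref{f:inter}, this set has at most $(\Pi+O(\eps))q$ rational points. Hence $|A|\le(\Pi+O(\eps))q$.

There are $2^{O_C(n^C)}=2^{o(q)}$ choices for the $\Omega_i$, and $2^{O(\eps\log(1/\eps))q}$ choices for the exceptional points of $A$. Thus $\log_2|\mathcal A|\le(\Pi+O(\eps\log(1/\eps)))q$.

For the lower bound, apply Lemma~\ref{l:cover} to a largest $\cL_i$-free set. This gives a structured set $\Omega_i$ with $|\Omega_i|\ge(\delta_{\cL_i}(q)-\eps)q$, and an $\cL_i$-free subset $\Omega_i'$ with $|\Omega_i\setminus\Omega_i'|\le\eps q$. The set $X(\F_q)\cap\bigcap_if_i^{-1}(\Omega_i')$ belongs to $\mathcal A$, as do all its subsets. By \eqref{f:inter} it has at least $(\Pi-O(\eps))q$ points. Letting $\eps\to0$ proves Theorem~\ref{t:free}.\qed

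\end{document}
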